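\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\per}{per}

\title[The terms of a generic circulant determinant]{The terms of a generic circulant determinant of prime power order: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas proved that the determinant and the permanent of the generic $n\times n$ circulant matrix have equally many terms when $n$ is a prime power. We give a short, self-contained proof, by induction from a single linear relation among averages of roots of unity. It needs no formula for the coefficients and no estimate of the power of a prime dividing a factorial.
\end{abstract}

\maketitle

\section*{Introduction}

In a circulant matrix, each row is the preceding row shifted cyclically by one place. The generic one of order $n$ is $A=(x_{i+j})_{1\le i,j\le n}$, where the indeterminates $x_i$ are indexed by the residues mod $n$. Write $d(n)$ and $p(n)$ for the numbers of monomials with non-zero coefficient in $\det(A)$ and $\per(A)$ respectively.

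The terms of the permanent are well understood. Call an $n$-tuple $a=(a_1,\dots,a_n)$ of residues mod $n$ \emph{zero-sum} if $a_1+\dots+a_n=0$. By a theorem of Hall \cite{Hall}, the monomial $x_{a_1}\cdots x_{a_n}$ occurs in $\per(A)$ exactly when $a$ is zero-sum. From this, Brualdi and Newman \cite{BN} obtained
\[
p(n)=\frac1n\sum_{d\mid n}\phi\Big(\frac nd\Big)\binom{2d-1}{d}.
\]

In the determinant, terms can cancel: $d(6)=68$, while $p(6)=80$. Colarte, Mezzetti, Mir\'o-Roig and Salat \cite{CMMS} showed that $d(n)<p(n)$ whenever $n$ is not a prime power. The remaining case had been settled by Thomas \cite{Thomas}, and it is his result that we reprove.

\begin{theorem}[Thomas]
Let $n$ be a power of a prime $\ell$. Then $d(n)=p(n)$.
\end{theorem}

Thomas expands each coefficient of $\det(A)$ using the brick fillings of E\u{g}ecio\u{g}lu and Remmel \cite{ER}, and shows that one contribution has smaller $\ell$-adic valuation than all the others. His method can be shortened by replacing the fillings with partitions of $\{1,\dots,n\}$ into blocks $B_1,\dots,B_k$, on each of which $a$ sums to zero. Such a partition contributes $\pm n^k\prod_i(|B_i|-1)!$, up to a common factor; formulas of this kind go back to Ore \cite{Ore} (see \cite{Mal}). Wang and Zhang \cite{WZ} use valuations in a coefficient formula to treat all abelian groups of prime power order; for their work I rely on the account in \cite{KZ}. When $n$ is prime there are direct proofs \cite{Mal,YYS}.

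With fillings or with set partitions, one must first establish the expansion and then bound the valuations of quotients of factorials. The proof below does neither. We divide each coefficient by a multinomial coefficient and show, by induction, that the quotient is congruent to $\pm1$ mod $\ell$. The induction rests on one observation: if $0<j<n$, then the numerator of $n/j$ in lowest terms is divisible by $\ell$. None of the results cited above is used.

\section*{Background on Roots of Unity}

Let $\xi$ be a primitive $n$-th root of unity. For an $n$-tuple $a$ of residues mod $n$, define the average
\[
E(a)=\frac1{n!}\sum_{\sigma\in S_n}\xi^{a_1\sigma(1)+\dots+a_n\sigma(n)}.
\]
Rearranging the entries of $a$ does not change $E(a)$, and $E(0,\dots,0)=1$.

Write $a+ce_k$ for the tuple obtained from $a$ by adding the residue $c$ to the $k$-th entry. The relation we need is
\begin{equation}\label{rel}
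\sum_{k=1}^n E(a+ce_k)=
\begin{cases} nE(a)&\text{if } c=0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, adding $c$ to $a_k$ multiplies the term indexed by $\sigma$ by $\xi^{c\sigma(k)}$. For every $\sigma$, the sum of these factors over $k$ is $\xi^c+\xi^{2c}+\dots+\xi^{nc}$, which is $n$ if $c=0$ and $0$ otherwise.

\section*{Proof of Theorem}

We begin with the permanent. Its terms have the form $\prod_i x_{i+\sigma(i)}$, so their subscripts add up to $n(n+1)\equiv0\pmod n$. Every term of $\det(A)$ is a term of $\per(A)$. It therefore suffices to show that $x_{a_1}\cdots x_{a_n}$ occurs in $\det(A)$ whenever $a$ is zero-sum.

For the determinant we use the classical factorization. Put $c_k=\sum_j\xi^{jk}x_j$, and let $V$ be the invertible Vandermonde matrix $(\xi^{ik})$. Then $AV=(\xi^{-ik}c_k)$, and $(\xi^{-ik})$ is $V$ with its rows permuted. Hence
\[
\pm\det(A)=c_1\cdots c_n=\sum_a \xi^{a_1+2a_2+\dots+na_n}\,x_{a_1}\cdots x_{a_n},
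\]
where $a$ runs over all $n$-tuples of residues. Collecting like terms, we see that the coefficient of $x_{a_1}\cdots x_{a_n}$ in $\det(A)$ is $\pm E(a)$ times the number of distinct rearrangements of $a$. So we must show that $E(a)\ne0$ for zero-sum $a$.

Let $R$ be the ring of rational numbers with denominator prime to $\ell$. Since $0\notin 1+\ell R$, the following lemma completes the proof.

\begin{lemma}
If $n$ is a power of $\ell$ and $a$ is zero-sum, then $E(a)\in1+\ell R$.
\end{lemma}

\begin{proof}
We use induction on the number of non-zero entries of $a$. If there are none, then $E(a)=1$. Otherwise, rearrange $a$ so that $a_1\neq0$.

Let $B$ be any subset of $\{1,\dots,n\}$ containing $1$. Put $s_B=\sum_{i\in B}a_i$, and let $a^B$ be the tuple obtained from $a$ by replacing the entries indexed by $B$ with zeros. Set
\[
m(B)=E(a^B+s_Be_1).
\]
Thus $m(B)$ is the value of $E$ after the entries indexed by $B$ have been merged into one. By the symmetry of $E$, the number $E(a^B+s_Be_k)$ equals $m(B)$ if $k\in B$, and $m(B\cup\{k\})$ if $k\notin B$.

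Apply \eqref{rel} to the tuple $a^B$ with $c=s_B$. If $s_B\ne0$, the right side is $0$. If $s_B=0$, then $a^B$ is zero-sum and has fewer non-zero entries than $a$, so $E(a^B)\in R$ by induction. In both cases,
\begin{equation}\label{step}
|B|\,m(B)+\sum_{k\notin B}m(B\cup\{k\})\in nR.
\end{equation}

Let $M_j$ be the sum of $m(B)$ over all $j$-element sets $B$ containing $1$. For $1\le j<n$, add up \eqref{step} over these sets. A $(j+1)$-element set containing $1$ arises as $B\cup\{k\}$ in exactly $j$ ways, since $k$ can be any of its elements other than $1$. So $jM_j+jM_{j+1}\in nR$. As $n$ is a power of $\ell$ and $j<n$, this gives
\begin{equation}\label{chain}
M_j+M_{j+1}\in\frac njR\subseteq\ell R.
\end{equation}

Now $M_1=E(a)$, while $M_n=E(0,\dots,0)=1$ because $a$ is zero-sum. By \eqref{chain}, $E(a)\in(-1)^{n-1}+\ell R$. Finally, $(-1)^{n-1}\equiv1\pmod\ell$, since either $n$ is odd or $\ell=2$.
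\end{proof}

For example, when $n=4$ and $a=(2,2,0,0)$, the numbers $M_1,\dots,M_4$ are $-\frac13,\frac13,\frac53,1$. The sums in \eqref{chain} are $0,2,\frac83$, and the coefficient of $x_0^2x_2^2$ is $\pm6\cdot\frac13=\pm2$.

The same argument covers two other situations. First, for any abelian group of prime power order $n$, with characters $\chi_1,\dots,\chi_n$, replace residues by group elements and $\xi^{ck}$ by $\chi_k(c)$. This recovers the extension of the theorem to Cayley tables, which Panyushev \cite{Pan} asked about and which is treated in \cite{WZ}.

Second, let $n$ and $t$ both be powers of $\ell$. Then $\det(A)^t=\pm c_1\cdots c_{tn}$, and the proof applies to $tn$-tuples of residues mod $n$, with $tn$ in place of $n$ as the length. It shows that $\det(A)^t$ and $\per(A)^t$ have the same terms. This is a special case of a conjecture recorded in \cite{YYS}.

\section*{Acknowledgements}

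The idea of working at the prime $\ell$ is due to Thomas \cite{Thomas}, whose proof already shows that each coefficient of a zero-sum monomial has the valuation of the corresponding multinomial coefficient. Relation \eqref{rel} is a specialization of the classical rule for multiplying an augmented monomial symmetric function by a power sum; see \cite{Merca}. The alternating sum over $j$ is modelled on the usual telescoping proof of Newton's identities; see \cite{CR} for a version of those identities for monomial symmetric polynomials. The contribution here is to apply these devices to the averages $E(a)$, for which the only division needed is the division of $n$ by $j$ in \eqref{chain}.

\end{document}
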